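\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Shadowing for linear actions of polycyclic groups]{Characterizing shadowing for linear actions of polycyclic groups}
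\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group action has the shadowing property if all its approximate orbits stay close to true orbits. A linear action of $\ZZ^p$ is known to have this property exactly when some element acts hyperbolically. This paper gives a necessary and sufficient condition for all finite-dimensional linear actions of virtually polycyclic groups. We first replace the group by a connected group of real triangular matrices. We then show that there are only two obstructions to shadowing: a first Lie algebra cohomology group, and the failure of the Rockland condition for one of finitely many explicit differential operators on nilpotent groups. For virtually nilpotent groups, and for completely reducible actions, the criterion becomes a simple condition on eigenvalues.

We also show that no condition on eigenvalues can work in general. A polycyclic group has a family of actions, indexed by $c\in\RR$, with identical characteristic polynomials and without hyperbolic elements, for which shadowing holds exactly when $c$ is not an odd integer.
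\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

We begin with the notion of shadowing for group actions; see \cite{PT,OT} for background. Let $\Gamma$ be a group with a finite symmetric generating set $S$, acting linearly on a finite-dimensional real normed space $V$. The action need not be faithful, and its image need not be discrete. A family $(x_\gamma)_{\gamma\in\Gamma}$ in $V$ is a {\em $\delta$-pseudo-trajectory} if
\[
 |x_{s\gamma}-s\,x_\gamma|\le\delta \qquad (s\in S,\ \gamma\in\Gamma).
\]
The action has the {\em shadowing property} if for every $\varepsilon>0$ there is $\delta>0$ such that, for each $\delta$-pseudo-trajectory, some $v\in V$ satisfies
\[
 |x_\gamma-\gamma v|\le\varepsilon \qquad (\gamma\in\Gamma).
\]
The problem is to determine which linear actions have this property.

For $\Gamma=\ZZ$ the answer is classical: the generator must be {\em hyperbolic}, that is, without eigenvalues of modulus one \cite{Om}. Pilyugin and Tikhomirov \cite{PT} proved that a linear action of $\ZZ^p$ has the shadowing property if and only if some element is hyperbolic. Osipov and Tikhomirov \cite{OT} proved a shadowing lemma for virtually nilpotent groups, by which one hyperbolic element is still sufficient for these. They also showed that this fails for solvable groups. For a certain family of actions of the Baumslag--Solitar group $BS(1,n)$, shadowing depends on how strong the hyperbolicity is. These results leave open what should replace hyperbolicity for solvable groups, and we know of no characterization in the literature even for the groups $\ZZ^2\rtimes\ZZ$.

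Our purpose is to solve the problem for all virtually polycyclic groups. This class contains the finitely generated virtually nilpotent groups and all discrete solvable subgroups of ${\rm GL}(m,\RR)$. Solvable groups that are not polycyclic, such as $BS(1,n)$ with $n>1$, are not treated here. The answer is spectral, but the relevant spectra are those of differential operators in the irreducible unitary representations of certain nilpotent groups. Infinite-dimensional representations cannot be omitted.

The paper is organized as follows. Section \ref{sect:pseudo} contains general facts about pseudo-orbits. Section \ref{sect:structure} deals with connected groups $G$ that are triangular over $\RR$. To each nonzero root of $G$ it attaches a nilpotent group and a first order system of differential equations on that group (Definition \ref{def:system}). In Section \ref{sect:hull}, Proposition \ref{prop:hull} reduces the problem for polycyclic groups to such connected groups. Section \ref{sect:main} contains the main result, Theorem \ref{thm:main}: shadowing holds if and only if $H^1(\fg,V)=0$ and each of the systems satisfies the Rockland condition. Section \ref{sect:poly} returns to discrete groups. It gives the general criterion (Theorem \ref{thm:poly}), extends the theorem of \cite{PT} to virtually nilpotent groups (Corollary \ref{cor:nilp}), and finds the exact thresholds for completely reducible actions (Corollary \ref{cor:ss}). Section \ref{sect:ex} shows by an example that hyperbolic elements are not necessary for shadowing, and that eigenvalues do not determine it.

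\section{Pseudo-orbits of linear actions}\label{sect:pseudo}

In this section $L$ is a Lie group, possibly discrete, with Lie algebra $\mathfrak l$. Modules are finite-dimensional and real unless stated otherwise. The actions of group and Lie algebra elements are written as multiplication.

\begin{defn}
Let $V$ be an $L$-module. A map $y:L\to V$ is a {\em pseudo-orbit} if
\[
 \sup_{g\in L,\ s\in\Omega}|y(gs)-s^{-1}y(g)|<\infty
\]
for every compact $\Omega\subset L$. The {\em orbits} are the maps $o_v(g)=g^{-1}v$, $v\in V$. A pseudo-orbit is {\em shadowed} if it is at bounded distance from an orbit. The pair $(L,V)$ {\em has shadowing} if every pseudo-orbit is shadowed.
\end{defn}

The pseudo-orbits form a vector space containing the bounded maps. It is invariant under the left translations $\lambda_hy(g)=y(h^{-1}g)$, and $\lambda_ho_v=o_{hv}$.

\begin{lemma}\label{lem:epsdelta}
A linear action of a finitely generated group $\Gamma$ on $V$ has the shadowing property if and only if $(\Gamma,V)$ has shadowing. In that case $\delta$ can be taken proportional to $\varepsilon$.
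\end{lemma}
\begin{proof}
Under the substitution $y(\gamma)=x_{\gamma^{-1}}$, pseudo-orbits correspond to $\delta$-pseudo-trajectories with $\delta$ arbitrary. One implication follows by scaling.

For the other, let $Z\subset\ell^\infty(\Gamma\times S,V)$ be the space of defects $(\gamma,s)\mapsto y(\gamma s)-s^{-1}y(\gamma)$ of pseudo-orbits. Subtracting an orbit, we can arrange $y(e)=0$, and then each value of $y$ depends continuously on the defect. Thus $Z$ is closed. If all pseudo-orbits are shadowed, the defect map $\ell^\infty(\Gamma,V)\to Z$ is onto. By the open mapping theorem, a pseudo-orbit with defect at most $\delta$ has the same defect as some map of norm at most $C\delta$. The difference of the two is an orbit.
\end{proof}

On connected groups we can differentiate. Write $R_X$ for the left invariant vector field given by $X\in\mathfrak l$, and extend this notation to the enveloping algebra. For $y:L\to V$ define a function $Dy$ with values in $\Hom(\mathfrak l,V)$ by
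\[
 Dy(X)=R_Xy+Xy .
\]
We call $y$ {\em regular} if it is smooth and $Dy$ is bounded.

\begin{lemma}\label{lem:regular}
Let $L$ be connected.
\begin{enumerate}
\item[(a)] A regular map $y$ is a pseudo-orbit. More precisely,
\begin{equation}\label{eq:defect}
 |y(ge^X)-e^{-X}y(g)|\le\|Dy\|_\infty\,|X|\max_{0\le\tau\le1}\|e^{-\tau X}\| .
\end{equation}
\item[(b)] Every pseudo-orbit is at bounded distance from a regular one.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by integrating
\begin{equation}\label{eq:ode}
 \frac{d}{d\tau}\,e^{\tau X}y(ge^{\tau X})=e^{\tau X}\,Dy(X)(ge^{\tau X}).
\end{equation}
For (b), cover $L$ by countably many translates $g_i\Omega$ of a compact neighborhood of $e$. Put $y_1(g)=g^{-1}g_i\,y(g_i)$, where $i$ is the first index with $g\in g_i\Omega$. This is a Borel map at bounded distance from $y$. Choose $\kappa\in C_c^\infty(L)$ with left Haar integral $1$, and let $y_2(g)=\int\kappa(s)\,s\,y_1(gs)\,ds$. Then $y_2$ is smooth and $y_2-y_1$ is bounded. Moreover $Dy_2(X)$ is given by the same integral, with $\kappa(s)$ replaced by $\frac{d}{d\tau}\big|_{0}\kappa(e^{-\tau X}s)$. This function has integral zero, so $Dy_2$ is bounded.
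\end{proof}

The first obstruction to shadowing is cohomological. Recall that solvable groups are amenable as abstract groups, and that the first continuous cohomology of a connected, simply connected Lie group equals that of its Lie algebra.

\begin{lemma}\label{lem:H1}
Let $L$ be connected, simply connected and solvable.
\begin{enumerate}
\item[(a)] If $(L,V)$ has shadowing, then $H^1(\mathfrak l,V)=0$.
\item[(b)] If $L$ is nontrivial and $H^1(\mathfrak l,V)=0$, then $V$ has no nonzero fixed vector.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be a continuous cocycle, so that $c(gs)=c(g)+g\,c(s)$. Then $y(g)=g^{-1}c(g)$ satisfies $y(gs)=s^{-1}y(g)+s^{-1}c(s)$ and is a pseudo-orbit. If $y-o_v$ is bounded, apply a right invariant mean to the same identity for $y-o_v$. The mean value $w$ satisfies $c(s)=sw-w$, which proves (a).

For (b), take an ideal $\mathfrak i$ of codimension one. Inflation embeds $H^1(\mathfrak l/\mathfrak i,V^{\mathfrak i})$ in $H^1(\mathfrak l,V)$. The former space is the cokernel of an endomorphism of $V^{\mathfrak i}$ whose kernel is $V^{\mathfrak l}$.
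\end{proof}

\section{Structure of split solvable groups}\label{sect:structure}

A {\em split pair} $(G,V)$ consists of a connected, simply connected Lie group $G$ and a $G$-module $V$, such that both $\fg$ and $V$ have complete flags of real submodules. The characters of $\fg$ on the successive quotients are the {\em roots} and the {\em weights}, respectively. The group $G$ is solvable, and its elements have positive eigenvalues on $\fg$ and on $V$. Its analytic subgroups are closed and simply connected. We identify characters of $\fg$ with homomorphisms $G\to\RR$.

Fix a Cartan subalgebra $\fc$. Then
\[
 \fg=\fc\oplus\bigoplus_{\alpha\ne0}\fg_\alpha ,
\]
where the $\fg_\alpha\subset[\fg,\fg]$ are the generalized root spaces. In particular a character of $\fg$ is determined by its restriction to $\fc$.

If an element $a$ acts on a space $E$ with real eigenvalues, we write $E=E^+\oplus E^0\oplus E^-$ for the sums of the generalized eigenspaces with positive, zero and negative eigenvalues. The same superscripts denote components of vectors. We will repeatedly use that a real exponential polynomial $\sum_jp_j(\tau)e^{\mu_j\tau}$, $\mu_j\in\RR$, is constant if it is bounded on $\RR$.

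Let $\beta$ be a nonzero character of $\fg$, and let $G_\beta$ be its kernel in $G$. Let $\fk_\beta$ be the ideal generated by $\fc\cap\ker\beta$ and by all $\fg_\alpha$, $\alpha\neq0$, for which $\alpha$ is not a positive multiple of $\beta$. Let $K_\beta\subset G_\beta$ be its analytic subgroup, and put
\[
 N_\beta=G_\beta/K_\beta,\qquad W_\beta=\{v\in V:\fk_\beta v=0\}.
\]
Choose $a\in\fc$ with $\beta(a)=1$; it is unique modulo $\fk_\beta$. Then $G/K_\beta=N_\beta\rtimes\exp(\RR a)$, and this group acts on $W_\beta$. All eigenvalues of $\ad a$ on the Lie algebra of $N_\beta$ are positive, so $N_\beta$ is nilpotent. It is trivial unless $\beta$ is a positive multiple of a root.

\begin{defn}\label{def:system}
Write $N=N_\beta$ and $W=W_\beta$, and let $\fn$ be the Lie algebra of $N$. The element $a$ acts on $\cC=\Hom(\fn,W)$ by $(a\omega)(X)=a\,\omega(X)-\omega([a,X])$. The map $\partial:W\to\cC$, $\partial w(X)=Xw$, commutes with $a$. Put
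\[
 \cB=\cC^-\oplus\{\omega\in\cC^0: a\omega\in\partial W^0\}.
\]
The {\em boundary system} of $\beta$ is the system of linear differential equations
\begin{equation}\label{eq:system}
 DF\in\cB,\qquad F:N\to W^+ .
\end{equation}
It satisfies the {\em Rockland condition} if for every nontrivial irreducible unitary representation $\pi$ of $N$, with space of smooth vectors $\cH^\infty_\pi$, the map
\[
 \cH_\pi^\infty\otimes_\RR W^+\to\cH_\pi^\infty\otimes_\RR(\cC/\cB),\qquad
 \eta\mapsto\big[X\mapsto(d\pi(X)\otimes1+1\otimes X)\eta\big],
\]
is injective.
\end{defn}

The system depends only on the ray through $\beta$. If $a$ is diagonalizable on $\fn$ and $W$, then $\cB=\cC^-\oplus\cC^0$. Indexing eigenspaces by eigenvalues, (\ref{eq:system}) then reads
\[
 R_XF_\nu+XF_{\nu-\mu}=0\qquad(X\in\fn_\mu,\ \nu>\mu).
\]

We need the Helffer--Nourrigat theorem \cite{HN} in its version for graded systems. This is the graded form of Theorem A of Dave and Haller \cite{DH}, stated in Section 1.2 of that paper. For left invariant operators it says the following.

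\begin{thm}\label{thm:HN}
Let $N$ be a simply connected nilpotent Lie group whose Lie algebra is graded by positive integers. Let $E,E'$ be finite-dimensional $\ZZ$-graded complex vector spaces. Let $P:C^\infty(N,E)\to C^\infty(N,E')$ be a left invariant differential operator whose entry from $E_p$ to $E'_q$ is homogeneous of degree $p-q$. If $d\pi(P)$ is injective on $\cH_\pi^\infty\otimes E$ for every nontrivial irreducible unitary representation $\pi$, then $P$ is hypoelliptic.
\end{thm}

It turns the Rockland condition into a Liouville property. The dilation argument used for this is standard; compare \cite{Ge}.

\begin{lemma}\label{lem:liouville}
If the Rockland condition holds, every bounded continuous distributional solution of {\rm(\ref{eq:system})} is constant. If it fails, there is a nonconstant smooth solution which is bounded together with all its left invariant derivatives.
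\end{lemma}
\begin{proof}
The spaces $\fn$, $W^+$ and $\cC/\cB$ are graded by the generalized eigenspaces of $a$. There is a homomorphism from the additive group generated by the eigenvalues to $\ZZ$ which is positive on the eigenvalues occurring in $\fn$: approximate the inclusion into $\RR$ by a rational valued homomorphism and clear denominators. This gives integer gradings for which $F\mapsto DF\bmod\cB$ is homogeneous as in Theorem \ref{thm:HN}. Let $\sigma_r$ be the associated dilations of $N$.

Assume the Rockland condition. Then all solutions are smooth. The closed graph theorem gives, for each $u$ in the enveloping algebra, a bound $|R_uF(e)|\le C_u\|F\|_\infty$ for all bounded continuous solutions. If $F=\sum_pF_p$ is a solution, then so are its left translates and $\sum_pr^{-p}F_p\circ\sigma_r$. Letting $r\to\infty$, we obtain $R_uF=0$ for all homogeneous $u$ of sufficiently large degree. So $F$ is polynomial along one-parameter subgroups. Being bounded, it is constant.

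Conversely, let $\eta\ne0$ lie in the kernel for some $\pi$. For $\zeta\in\cH_\pi$, the function $n\mapsto\langle\pi(n)\eta,\zeta\rangle\in W^+\otimes\CC$ solves the complexified system, and it is bounded with all its left invariant derivatives. Since $\pi$ has no nonzero fixed vector, it is nonconstant for some $\zeta$. Take its real or its imaginary part.
\end{proof}

The subgroup $K_\beta$ enters the proof of the main theorem through the following form of the Mautner phenomenon.

\begin{lemma}\label{lem:mautner}
Let $F:G_\beta\to V$ be bounded, and suppose that
\[
 d(h)=\sup_{g\in G_\beta}|F(gh)-F(g)|
\]
tends to $0$ as $h\to e$. Suppose that $d(e^X)=0$ whenever $X\in\fc\cap\ker\beta$, and whenever $X\in\fg_\alpha$ with $\alpha$ a negative multiple of $\beta$. Then $d$ vanishes on $K_\beta$.
\end{lemma}
\begin{proof}
The function $d$ is symmetric and subadditive, hence continuous. Its zero set is a closed subgroup; let $\fs$ be its Lie algebra. Conjugation by this subgroup preserves $d$. Consequently,
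\begin{equation}\label{eq:mautner}
 \text{if } X\in\fs,\quad Y_k\to0\quad\text{and}\quad\Ad(e^{kX})Y_k\to Y,\quad\text{then } Y\in\fs .
\end{equation}

Let $\alpha$ be a root outside $\RR\beta$. Choose $X\in\fc\cap\ker\beta$ with $\alpha(X)>0$. For $Y\in\fg_\alpha$, apply (\ref{eq:mautner}) to $Y_k=\Ad(e^{-kX})Y$. This shows $\fg_\alpha\subset\fs$. The subalgebra $\mathfrak j\subset\fs$ generated by these root spaces is normalized by $\fc$ and by all other root spaces, so it is an ideal of $\fg$. All roots of $\fg/\mathfrak j$ are multiples of $\beta$. Hence $\ker\beta/\mathfrak j$ is nilpotent.

Let $\mathfrak i\supset\mathfrak j$ be the largest ideal of $\ker\beta$ contained in $\fs$. The function $d$ descends to the corresponding quotient group, so (\ref{eq:mautner}) holds in the nilpotent algebra $\fh=\ker\beta/\mathfrak i$ for $\bar\fs=\fs/\mathfrak i$. Suppose that $\bar\fs\ne0$. Take a nonzero $X\in\bar\fs$ lying as deep as possible in the lower central series of $\fh$. By maximality of $\mathfrak i$, it is not central. So there is $Y'$ with $Y=[X,Y']\ne0$ and $[X,Y]=0$. Now (\ref{eq:mautner}) with $Y_k=Y'/k$ gives $Y\in\bar\fs$, contradicting the choice of $X$.

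Thus $\fs$ is an ideal of $\ker\beta$ containing all the generating subspaces of $\fk_\beta$. The ideal of $\ker\beta$ that they generate is invariant under $\ad a$, and therefore equals $\fk_\beta$.
\end{proof}

\section{From polycyclic to connected groups}\label{sect:hull}

Shadowing is not affected by passing to a cocompact subgroup.

\begin{lemma}\label{lem:cocompact}
Let $\Lambda$ be a closed cocompact subgroup of a Lie group $L$, and let $V$ be an $L$-module. Then $(\Lambda,V)$ has shadowing if and only if $(L,V)$ does.
\end{lemma}
\begin{proof}
Write each $g\in L$ as $g=\ell(g)\omega(g)$, with $\ell(g)\in\Lambda$ and $\omega(g)$ in a fixed compact set, and with $\omega=e$ on $\Lambda$. Extend a pseudo-orbit $y$ on $\Lambda$ by $y(g)=\omega(g)^{-1}y(\ell(g))$. For $s$ in a compact set, the element $\ell(g)^{-1}\ell(gs)=\omega(g)s\,\omega(gs)^{-1}$ stays in a compact subset of $\Lambda$. Hence the extension is a pseudo-orbit. Every pseudo-orbit on $L$ is at bounded distance from the extension of its restriction. Both operations preserve orbits and bounded maps, and the lemma follows.
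\end{proof}

The next construction combines the syndetic hull of Fried and Goldman \cite{FG} with the well-known passage to a triangular group; see, e.g., \cite{Co}. For abelian matrix groups, a similar reduction through cocompact inclusions is applied to wavelet admissibility in \cite[Section 4]{BCFM}. We include the proof, since all the groups involved have to act on $V$.

\begin{prop}\label{prop:hull}
Let a virtually polycyclic group $\Gamma$ act linearly on $V$. There is a Lie group $L$ acting linearly on $V$ which contains, as closed cocompact subgroups, both a finite index subgroup $\Gamma'$ of $\Gamma$ with its given action, and a group $G$ such that $(G,V)$ is a split pair. In particular, $(\Gamma,V)$ has shadowing if and only if $(G,V)$ does.
\end{prop}
\begin{proof}
By the Auslander--Swan theorem \cite[Chapter 5]{Se}, a polycyclic subgroup $\Gamma'$ of finite index embeds in some ${\rm GL}(m,\ZZ)$. Together with the given action, this embeds $\Gamma'$ discretely in ${\rm GL}(\RR^m\oplus V)$. Shrinking $\Gamma'$, we may assume that its Zariski closure $\mathbf H$ is connected, and that $\Gamma'$ lies in the identity component $H$ of the Lie group $\mathbf H(\RR)$. By the structure theory of solvable algebraic groups \cite{Bo},
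\[
 H=(T\times A)\ltimes U ,
\]
where $T$ is a compact torus, $A$ is diagonalizable with positive eigenvalues, and $U$ is unipotent. In a suitable real basis, $AU$ is triangular with positive diagonal.

Let $U_1=[\mathbf H,\mathbf H](\RR)\subset U$. The subgroup $\Gamma'\cap U_1$ contains $[\Gamma',\Gamma']$, so it is Zariski dense in the unipotent group $U_1$. It is therefore cocompact in $U_1$ \cite[Theorem 2.1]{Ra}. We have $H/U_1=T\times E$, where $E=AU/U_1$ is a vector group. Let $E_0\subset E$ be the linear span of the projection of $\Gamma'$, let $G$ be the preimage of $E_0$ in $AU$, and put $L=TG$. Then $G$ is a closed connected subgroup of $AU$, so $(G,V)$ is a split pair. Clearly $G$ is cocompact in $L$. The image of $\Gamma'$ is cocompact in $L/U_1=T\times E_0$, and hence $\Gamma'$ is cocompact in $L$. The last assertion follows from Lemma \ref{lem:cocompact}.
\end{proof}

We call the group $G$ constructed in this proof a {\em split hull} of the action.

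\section{Shadowing for split solvable groups}\label{sect:main}

By Proposition \ref{prop:hull} it remains to study split pairs. For these we have the following criterion.

\begin{thm}\label{thm:main}
A split pair $(G,V)$ has shadowing if and only if
\begin{enumerate}
\item[(i)] $H^1(\fg,V)=0$;
\item[(ii)] for every nonzero root $\beta$, the boundary system of $\beta$ satisfies the Rockland condition.
\end{enumerate}
\end{thm}

The proof rests on four lemmas. The first builds an unshadowed pseudo-orbit from a solution of a boundary system. The other three reverse this construction.

\begin{lemma}\label{lem:necessity}
If the boundary system of some $\beta$ violates the Rockland condition, then $(G,V)$ does not have shadowing.
\end{lemma}
\begin{proof}
We use the notation of Definition \ref{def:system}. Let $F$ be the nonconstant solution given by Lemma \ref{lem:liouville}. Write $DF=\omega=\omega^-+\omega^0$. Then $a\omega^0=\partial b$ for a map $b:N\to W^0$, which we choose to depend linearly on $\omega^0$. Thus $b$ and its left invariant derivatives are bounded. On $G/K_\beta$ define
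\[
 y(ne^{ta})=e^{-ta}F(n)+u_t(n),\qquad u_t(n)=\int_0^te^{-\tau a}b(n)\,d\tau .
\]
Differentiating in $t$ gives $Dy(a)=b$. For $X\in\fn$ put $X_t=e^{t\ad a}X$. Since $ne^{ta}e^{\tau X}=ne^{\tau X_t}e^{ta}$ and $\partial u_t=\omega^0-e^{-ta}\omega^0$, we get
\[
 Dy(X)=(e^{-ta}\omega+\partial u_t)(X)+R_{X_t}u_t=(e^{-ta}\omega^-+\omega^0)(X)+R_{X_t}u_t .
\]
As $t\to-\infty$, both $e^{-ta}\omega^-$ and $X_t$ decay exponentially, while the derivatives of $u_t$ grow at most polynomially. So $Dy$ is bounded for $t\le1$. Multiply $y$ by a smooth function of $t$ that equals $1$ for $t\le0$ and $0$ for $t\ge1$. The result is regular. We lift it, and $F$, to $G$ and $G_\beta$.

Suppose that this pseudo-orbit is shadowed by $o_v$. Taking components in $V^+$, we see that for each $g\in G_\beta$ the vector $e^{-ta}\big(F(g)-(g^{-1}v)^+\big)$ is bounded as $t\to-\infty$. Hence $F(g)=(g^{-1}v)^+$. Along each one-parameter subgroup, $F$ is then a bounded real exponential polynomial. So $F$ is constant, a contradiction.
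\end{proof}

Given $\beta$, and two expressions depending on $g\in G_\beta$ and $t\le0$, we join them by the sign $\approx$ if their difference is bounded by a polynomial in $|t|$, uniformly in $g$.

The next lemma is the main step. It shows that, once cohomology is excluded, some unshadowed pseudo-orbit is bounded on a subgroup of codimension one. Central subgroups and the Mautner phenomenon play comparable roles in the study of reduced cohomology of solvable groups \cite{Sh,CT}.

\begin{lemma}\label{lem:reduction}
Suppose that $H^1(\fg,V)=0$ and that $(G,V)$ does not have shadowing. Then there are a nonzero character $\beta$, an element $a\in\fc$ with $\beta(a)=1$, a regular pseudo-orbit $y$, and a bounded nonconstant map $F:G_\beta\to V^+$ such that
\begin{equation}\label{eq:asymp}
 y(ge^{ta})\approx e^{-ta}F(g).
\end{equation}
\end{lemma}
\begin{proof}
{\em Step 1: A normal form.} Choose $a\in\fc$ on which no nonzero root or weight vanishes. Let $p$ be the projection of $V$ onto $V^+\oplus V^-$ along $V^0$. A nonzero submodule contained in $V^0$ would contain an invariant line of weight zero. Since $G$ is nontrivial, Lemma \ref{lem:H1}(b) excludes this. By analyticity, $p\,o_v$ therefore vanishes on no nonempty open set unless $v=0$. Fixing a compact neighborhood $\Omega$ of $e$, we obtain
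\begin{equation}\label{eq:observe}
 |v|\le C\max_{s\in\Omega}|p\,s^{-1}v|\qquad(v\in V).
\end{equation}

For a pseudo-orbit $y$ define $y^\natural:G\to V^+\oplus V^-$ by
\[
 y^\natural(g)=\lim_{t\to-\infty}e^{ta}y^+(ge^{ta})+\lim_{t\to+\infty}e^{ta}y^-(ge^{ta}).
\]
If $y$ is bounded, then $y^\natural=0$. If $y$ is regular, (\ref{eq:ode}) shows that the limits exist uniformly in $g$, and that $y^\natural-py$ is bounded. By Lemma \ref{lem:regular}, for every pseudo-orbit $y$ the map $y^\natural$ is thus defined, continuous, and at bounded distance from $py$. The operation is linear and commutes with left translations. It satisfies $o_v^\natural=p\,o_v$ and
\begin{equation}\label{eq:equiv}
 y^\natural(ge^{ta})=e^{-ta}y^\natural(g).
\end{equation}
From (\ref{eq:observe}) we get
\begin{equation}\label{eq:control}
 |y(g)|\le C_y+C\max_{s\in\Omega}|y^\natural(gs)| .
\end{equation}
It follows that $y$ is shadowed if and only if $y^\natural=p\,o_v$ for some $v$.

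{\em Step 2: The space of obstructions.} Let $\cX$ be the space of all $y^\natural$, modulo the maps $p\,o_v$. By assumption $\cX\ne0$. The expression
\[
 \|f\|=\sup_{g\in G}\ \min_{v\in V}\ \max_{s\in\Omega}|f(gs)-p\,s^{-1}v|
\]
is finite for $f=y^\natural$, as one sees by taking $v=y(g)$. If it vanishes, then $f$ agrees near each point with some $p\,o_v$. This $v$ is unique and locally constant, hence constant. So $\cX$ is a normed space, and $G$ acts on it isometrically by left translations.

A linear isometry of a finite-dimensional normed space whose eigenvalues are all positive is the identity. Therefore, for $h\in G$, $\xi\in\cX$ and a polynomial $q$ whose roots are all real and positive,
\begin{equation}\label{eq:isometry}
 q(\lambda_h)\xi=0\quad\Longrightarrow\quad\lambda_h\xi=\xi .
\end{equation}

Let $I$ be a connected normal Lie subgroup, with Lie algebra $\mathfrak i$. If the class of $f$ is fixed by $I$, then $\lambda_hf-f=p\,o_{c(h)}$ defines a continuous cocycle $c:I\to V$. This gives a $G$-equivariant linear map
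\[
 \cX^I\to H^1(\mathfrak i,V).
\]
Every class in its kernel has an $I$-invariant representative. For $I=G$ the target is zero, and a $G$-invariant representative is constant, hence zero by (\ref{eq:equiv}). Thus
\begin{equation}\label{eq:nofixed}
 \cX^G=0 .
\end{equation}
For general $I$, the target is a subquotient of $\mathfrak i^*\otimes V$, so $G$ acts on it with positive eigenvalues. If the map is injective, then (\ref{eq:isometry}) and (\ref{eq:nofixed}) give $\cX^I=0$. Consequently, whenever $\cX^I\ne0$, some nonzero class has an $I$-invariant representative.

{\em Step 3: Taking differences.} Choose a chain $\{e\}=I_0\subset I_1\subset\dots\subset I_k=G$ of connected normal subgroups with $\dim I_j=j$. Let $j$ be maximal with $\cX^{I_j}\ne0$; then $j<k$. By Step 2 there is a regular pseudo-orbit $y_0$ such that $f_0=y_0^\natural$ is $I_j$-invariant and has nonzero class. By maximality of $j$, some $z\in I_{j+1}$ moves this class.

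Let $q(x)=\sum_iq_ix^i$ be the characteristic polynomial of $z$ on $V$, and put
\[
 y=q(\lambda_z)y_0,\qquad f=y^\natural=q(\lambda_z)f_0 .
\]
Then $y$ is regular, and the class of $f$ is nonzero by (\ref{eq:isometry}). Let $\beta$ be the root on $I_{j+1}/I_j$. An element $g\in G$ with $\beta(g)=0$ commutes with $z$ modulo $I_j$. For such $g$, the Cayley--Hamilton theorem gives
\[
 f(g)=\sum_iq_if_0(gz^{-i})=p\sum_iq_iz^iy_0(g)+O(1)=O(1),
\]
uniformly in $g$. If $\beta=0$, then $f$ is bounded on $G$, and (\ref{eq:equiv}) forces $f=0$. Hence $\beta\ne0$, and $f$ is bounded on $G_\beta$.

Multiplying $a$ by a nonzero real number does not change the operation $\natural$; at most it exchanges $V^+$ and $V^-$. So we may assume $\beta(a)=1$. By (\ref{eq:equiv}), $f$ is bounded on $G_\beta\Omega$. By (\ref{eq:control}), $y$ is bounded on $G_\beta$.

If $f$ were constant on $G_\beta$, it would belong to the space of maps $g\mapsto e^{-\beta(g)a}v$, $v\in V$. Left translations act on this space with positive eigenvalues, which contradicts (\ref{eq:isometry}) and (\ref{eq:nofixed}). After replacing $(\beta,a)$ by $(-\beta,-a)$ if necessary, $F=f^+|_{G_\beta}$ is therefore nonconstant.

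The $V^+$-component of (\ref{eq:asymp}) follows from (\ref{eq:equiv}) and the boundedness of $f-py$. On $V^0\oplus V^-$, the operator $e^{\tau a}$ grows at most polynomially for $\tau\ge0$. So the other components follow from (\ref{eq:ode}) and the boundedness of $y$ on $G_\beta$.
\end{proof}

\begin{lemma}\label{lem:descent}
The map $F$ in Lemma \ref{lem:reduction} is continuous and factors through $N_\beta$.
\end{lemma}
\begin{proof}
Decompose $\fg$ with respect to $\ad a$. Then $\ker\beta=\fg^+\oplus\mathfrak m$, where $\mathfrak m=\ker\beta\cap(\fg^0\oplus\fg^-)$. For $X\in\ker\beta$ and $t\le0$ put $X^t=e^{-t\ad a}X$, so that $ge^Xe^{ta}=ge^{ta}e^{X^t}$.

First let $X\in\mathfrak m$. Then $X^t$ grows at most polynomially in $|t|$. Since $X^t-X\in[\fg,\fg]$, the triangular matrix by which $X^t$ acts on $V$ has constant diagonal. Hence $\|e^{-\tau X^t}\|$ also grows at most polynomially, uniformly for $0\le\tau\le1$. Now (\ref{eq:asymp}) and (\ref{eq:defect}) yield
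\begin{equation}\label{eq:chain}
 e^{-ta}F(ge^X)\approx y(ge^{ta}e^{X^t})\approx e^{-X^t}y(ge^{ta})\approx e^{-ta}e^{-X}F(g).
\end{equation}
Take components in $V^+$, multiply by $e^{ta}$ and let $t\to-\infty$. We obtain $F(ge^X)=(e^{-X}F(g))^+$. Thus $\tau\mapsto F(ge^{\tau X})$ is a bounded real exponential polynomial, and $F(ge^X)=F(g)$.

Next let $X\in\fg^+$. The estimates in (\ref{eq:chain}) hold uniformly for all $X$ and $t\le 0$ with $|X^t|\le1$. For these we get
\[
 |F(ge^X)-(e^{-X}F(g))^+|\le Ce^{\epsilon t},
\]
with constants $C,\epsilon>0$. As $X\to0$ we can let $t\to-\infty$. Since $F$ is bounded, $F(ge^X)\to F(g)$ uniformly in $g$.

The set $\exp(\fg^+)\exp(\mathfrak m)$ provides local coordinates at $e$ in $G_\beta$, so $F(gh)\to F(g)$ uniformly as $h\to e$. Moreover $\mathfrak m$ contains $\fc\cap\ker\beta$ and the root spaces of the negative multiples of $\beta$. Now Lemma \ref{lem:mautner} applies.
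\end{proof}

\begin{lemma}\label{lem:solves}
The map $F$ takes values in $W_\beta^+$. As a map on $N_\beta$, it solves the boundary system in the sense of distributions.
\end{lemma}
\begin{proof}
We first move $y$ to the quotient by $K=K_\beta$. Being bounded on $G_\beta$, the pseudo-orbit $y$ is bounded on each coset $G_\beta g$. Let $\bar y(g)$ be the value of a fixed right invariant mean of $K$ on the function $k\mapsto y(kg)$. Then $\bar y$ is a pseudo-orbit which is constant on the cosets of $K$. By Lemma \ref{lem:descent}, it still satisfies (\ref{eq:asymp}).

For $s$ in a compact neighborhood of $e$ in $K$, the vectors $s^{-1}\bar y(g)-\bar y(g)=s^{-1}\bar y(g)-\bar y(gs)$ are uniformly bounded. The common fixed space of these $s$ is $W=W_\beta$. Hence $\bar y$ stays at bounded distance from $W$. By (\ref{eq:asymp}), the image of $e^{-ta}F(g)$ in $(V/W)^+$ grows at most polynomially as $t\to-\infty$. So $F(g)\in W^+$. Projecting $\bar y$ linearly onto $W$ and applying Lemma \ref{lem:regular}(b), we obtain a regular pseudo-orbit $G/K\to W$ satisfying (\ref{eq:asymp}). We call it $y$ again.

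For $n\in N$ and $t\le0$ put
\[
 z_t(n)=e^{ta}y(ne^{ta}),\qquad\theta_t(n)=Dy(ne^{ta})|_{\fn}\in\cC .
\]
Then $\theta_t$ is uniformly bounded, and $z_t^+-F=O(e^{\epsilon t})$ uniformly, for some $\epsilon>0$. Differentiation on $N$ gives $Dz_t=e^{ta}\theta_t$. Since $\Hom(\fn,W^0\oplus W^-)\subset\cC^-$, the map $D(z_t^0+z_t^-)$ takes values in $\cC^-+\partial W^0$.

Fix $\psi\in C_c^\infty(N)$, and put $\omega=\langle DF,\psi\rangle$ and $\vartheta_t=\langle\theta_t,\psi\rangle$. The $\vartheta_t$ are bounded in $\cC$, and
\[
 \omega\equiv e^{ta}\vartheta_t+O(e^{\epsilon t})\pmod{\cC^-+\partial W^0}.
\]
Letting $t\to-\infty$ in the $\cC^+$-component gives $\omega^+=0$. The $\cC^0$-component shows that $e^{-ta}\omega^0$ is bounded modulo $\partial W^0$ for $t\le0$. It is a polynomial in $t$, so it is constant modulo $\partial W^0$. This means $a\omega^0\in\partial W^0$. Thus $\omega\in\cB$.
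\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (i) and (ii) are necessary by Lemmas \ref{lem:H1} and \ref{lem:necessity}. Suppose that (i) holds and that shadowing fails. Lemmas \ref{lem:reduction}, \ref{lem:descent} and \ref{lem:solves} give a bounded, continuous, nonconstant solution of the boundary system of some $\beta$. In particular $N_\beta$ is nontrivial, so $\beta$ is a positive multiple of a root. By Lemma \ref{lem:liouville}, condition (ii) fails.
\end{proof}

\section{Linear actions of virtually polycyclic groups}\label{sect:poly}

Lemma \ref{lem:epsdelta}, Proposition \ref{prop:hull} and Theorem \ref{thm:main} together give the characterization announced in the introduction.

\begin{thm}\label{thm:poly}
Let a virtually polycyclic group act linearly on $V$, and let $G$ be a split hull of the action. The action has the shadowing property if and only if $H^1(\fg,V)=0$ and the boundary system of every nonzero root of $G$ satisfies the Rockland condition.
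\end{thm}

\begin{rem}
If the group is virtually metabelian, then $G$ is metabelian and all $N_\beta$ are abelian. The Rockland condition is then an ellipticity condition in finite dimensions:
\[
 i\xi\otimes w+\partial w\notin\cB\otimes\CC\qquad\text{for all }0\ne\xi\in\fn^*,\ 0\ne w\in W^+\otimes\CC .
\]
\end{rem}

In two cases the criterion reduces to a condition on eigenvalues. In the first, sufficiency is due to \cite{OT}, and the abelian case to \cite{PT}.

\begin{cor}\label{cor:nilp}
A linear action of an infinite, finitely generated, virtually nilpotent group has the shadowing property if and only if some element acts hyperbolically.
\end{cor}
\begin{proof}
The split hull is nilpotent and nontrivial. It has no nonzero roots, so shadowing is equivalent to $H^1(\fg,V)=0$. The generalized weight spaces of $V$ are submodules. If $0$ is a weight, there is thus a nonzero fixed vector, and $H^1(\fg,V)\ne0$ by Lemma \ref{lem:H1}(b). Otherwise a generic element of $\fg$ acts invertibly on $\Hom(\fg,V)$. As it acts trivially on cohomology, $H^1(\fg,V)=0$.

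In the notation of Proposition \ref{prop:hull}, the weights extend to homomorphisms $L\to\RR$ that are trivial on $T$. Their values are the logarithms of the moduli of the eigenvalues. By cocompactness, a weight vanishes on $G$ if and only if it vanishes on $\Gamma'$. If no weight does, then some element of $\Gamma'$ lies outside all the kernels, and it is hyperbolic. Conversely, a hyperbolic element has a hyperbolic power in $\Gamma'$.
\end{proof}

For the second case, put
\[
 \Delta=\{\alpha: H^1(\fg,\RR_\alpha)\ne0\},
\]
where $\RR_\alpha$ is the one-dimensional module with character $\alpha$. If $\fg\neq0$, then $0\in\Delta$. A nonzero $\alpha$ belongs to $\Delta$ exactly when $\fg$ maps onto the Lie algebra of the affine group of the line with linear part $\alpha$. In particular, $\Delta$ is a finite set of roots.

\begin{cor}\label{cor:ss}
A completely reducible linear action of an infinite virtually polycyclic group has the shadowing property if and only if no weight of a split hull lies on a segment $[0,\alpha]$ with $\alpha\in\Delta$.
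\end{cor}
\begin{proof}
The action of $\Gamma'$ is still completely reducible, so the group $U$ from Proposition \ref{prop:hull} acts trivially on $V$. Hence $V$ is a direct sum of one-dimensional $G$-modules, and we may assume $V=\RR_\chi$. If $\chi=0$, condition (i) of Theorem \ref{thm:main} fails.

Let $\chi\ne0$. Then $W_\beta^+=0$ unless $\beta$ is a positive multiple of $\chi$, so take $\beta=\chi$. Denote the generalized eigenspaces of $\ad a$ in $\fn$ by $\fn_\mu$. The boundary system is
\[
 R_XF=0\qquad\text{for }X\in\mathfrak p=(\ad a-1)\fn_1+\sum_{\mu<1}\fn_\mu .
\]
If $\mathfrak p$ maps onto $\fn/[\fn,\fn]$, it generates $\fn$, and all solutions are constant. Otherwise some nonzero homomorphism $\ell:N\to\RR$ annihilates $\mathfrak p$, and $\cos\ell$ is a solution. By Lemma \ref{lem:liouville}, the Rockland condition therefore holds exactly when all eigenvalues of $\ad a$ on $\fn/[\fn,\fn]$ are less than $1$.

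For $\mu>0$, a surjection onto the affine algebra with linear part $\mu\chi$ annihilates $\fc\cap\ker\chi$ and all $\fg_\alpha$ with $\alpha\neq0,\mu\chi$, hence $\fk_\chi$. So $\mu$ is one of these eigenvalues if and only if $\mu\chi\in\Delta$. The Rockland condition thus says that $\mu\chi\notin\Delta$ for all $\mu\ge1$. This includes condition (i).
\end{proof}

\begin{ex}
Let $M\in{\rm SL}(2,\ZZ)$ have eigenvalues $\rho^{\pm1}$, $\rho>1$. Let $\Gamma=\ZZ^2\rtimes_M\ZZ$ act on $\RR$ through $\ZZ$, the generator acting as multiplication by $r>0$. The group $\Gamma$ is a cocompact lattice in the split group $\RR^2\rtimes\RR$, for which $\Delta=\{0,\pm\log\rho\}$. By Lemma \ref{lem:cocompact} and the preceding proof, the action has the shadowing property if and only if $r>\rho$ or $r<1/\rho$. This is the polycyclic counterpart of the example in \cite{OT}.
\end{ex}

\section{The general case: A counterexample to eigenvalue criteria}\label{sect:ex}

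In both corollaries, shadowing requires a hyperbolic element, and for a given group it depends only on the eigenvalues of the action. The following example shows that both statements fail in general. It is built from the Folland--Stein operators \cite{FS}.

\begin{ex}
Let $H$ be the Heisenberg group, that is, $\RR^3$ with the product
\[
 xx'=(x_1+x_1',\ x_2+x_2',\ x_3+x_3'+x_1x_2'),
\]
and let $\sigma_r(x)=(rx_1,rx_2,r^2x_3)$. Put $G=(H\times H')\rtimes\exp(\RR a)$, where $H'$ is a second copy of $H$ and $e^{ta}$ acts by $(\sigma_{e^t},\sigma_{e^{-t}})$. The two real embeddings of $\ZZ[\sqrt2]$ make $H(\ZZ[\sqrt2])$ a cocompact lattice in $H\times H'$. It is normalized by $e^{t_0a}$, where $t_0=\log(3+2\sqrt2)$. Together they generate a polycyclic cocompact lattice $\Gamma$ in $G$.

For $c\in\RR$ consider the left invariant operator
\[
 \cL_c=X_1^2+X_2^2+icX_3,\qquad X_1=\partial_1,\quad X_2=\partial_2+x_1\partial_3,\quad X_3=\partial_3 .
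\]
Give $x_1,x_2$ degree $1$ and $x_3$ degree $2$. Let $V_c$ be the space of complex polynomials $P$ on $H$ of degree at most $3$ with $\cL_cP=0$, regarded as a real vector space. Let $H$ act by left translations, let $H'$ act trivially, and put $e^{ta}P=e^{3t}P\circ\sigma_{e^{-t}}$. Then $(G,V_c)$ is a split pair.

On the homogeneous part of degree $j$, the element $a$ acts as the scalar $3-j$. Since $\cL_c$ maps $x_1^2,x_1^3,x_2^3$ to $2,6x_1,6x_2$, this part of $V_c$ has complex dimension $j+1$, for $j=0,1,2,3$. So the characteristic polynomial of each $\gamma\in\Gamma$ is independent of $c$, and it has the root $1$. We claim that
\begin{center}
{\em the action of $\Gamma$ on $V_c$ has the shadowing property\\ if and only if $c$ is not an odd integer.}
\end{center}
By Lemmas \ref{lem:epsdelta} and \ref{lem:cocompact}, it suffices to check the conditions of Theorem \ref{thm:main}.

We first show that $H^1(\fg,V_c)=0$. The element $a$ acts diagonalizably on cochains and trivially on cohomology, so we need only consider cocycles $\omega$ annihilated by $a$. Such a cocycle vanishes on $\fh'$, because $V_c^-=0$, and $\omega(a)$ is homogeneous of degree $3$. The cocycle identity gives $X\omega(a)=0$ for $X\in\fh$, whence $\omega(a)=0$. A closed polynomial one-form on $H$ has a polynomial primitive. So there is a polynomial $P$ with $\omega(X)=XP$ for $X\in\fh$, where $\fh$ acts by the derivative of left translation. We may take $P$ homogeneous of degree $3$. Since $\cL_c$ commutes with left translations and annihilates $\omega(X)$, the polynomial $\cL_cP$ is constant. It is also homogeneous of degree $1$, hence zero. Thus $P\in V_c$, and $\omega$ is its coboundary.

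The nonzero roots lie on two opposite rays. If $\beta(a)<0$, then $K_\beta=H$ and $W_\beta$ consists of the constants. On these $-a$ acts as $-3$. So $W_\beta^+=0$, and there is nothing to check.

If $\beta(a)=1$, then $N=H$ and $W=V_c$, and $W^+$ is the part of degree at most $2$. For $F:H\to W^+$ and $u$ in the enveloping algebra, let $F_u(n)$ be the value at $e$ of $R_u$ applied to the polynomial $F(n)$. Then $(DF(X))_u=R_XF_u-F_{Xu}$. For homogeneous $X$ and $u$, this entry of $DF$ belongs to the eigenvalue $3-\deg u-\deg X$ of $a$. The boundary system therefore reads
\[
 R_XF_u=F_{Xu}\qquad(\deg X+\deg u\le2).
\]
It says that $F_u=R_u\varphi$ for $\deg u\le2$, where $\varphi=F_1$. In other words, $F(n)$ is the Taylor polynomial of degree $2$ of $\varphi$ at $n$. This polynomial lies in $V_c$ exactly when $\cL_c\varphi(n)=0$.

The same computation applies with $d\pi$ in place of $R$. The complexification of $V_c$ is $V_c\oplus V_{-c}$. Hence the Rockland condition holds if and only if $d\pi(\cL_c)$ and $d\pi(\cL_{-c})$ are injective on smooth vectors, for all nontrivial irreducible $\pi$. In a nontrivial character, these operators are negative scalars. In the Schr\"odinger representation with $d\pi(X_3)=i\mu$, $\mu\ne0$, the operator $d\pi(\cL_{\pm c})$ is diagonal in a basis of Hermite functions, with eigenvalues
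\[
 -(2k+1)|\mu|\mp c\mu,\qquad k=0,1,2,\dots
\]
One of these vanishes for some $\mu\ne0$ exactly when $c$ is an odd integer. This proves the claim.
\end{ex}

\end{document}
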